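\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{tool}{Theorem}
\renewcommand{\thetool}{\Alph{tool}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\1}{\mathbf 1}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\y}{\mathbf y}
\newcommand{\dK}{d_{\mathrm K}}
\newcommand{\dTV}{d_{\mathrm{TV}}}

\title{A short proof of the limit laws for the friendship paradox\\ in random geometric graphs}
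\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The friendship paradox statistic of a graph is the average amount by which the mean degree of the neighbours of a vertex exceeds its own degree. For the maximum-norm random geometric graph on the torus, Yuan recently found the exact mean of this statistic and its limit law, with an error bound, in every regime of the radius. We give a short proof of all these results. We write the statistic as a sum over two-paths in which each term contains a single reciprocal degree. The effect of inserting points is then explicit, and one counting estimate controls the differences of order one, two and three. This estimate yields the variance, the reduction to a quadratic statistic at fixed radius, and one Berry--Esseen bound that covers all three Gaussian regimes. Several of the error bounds improve as a result.

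\medskip\noindent\emph{MSC:} 60F05, 60D05, 05C80.\\
\emph{Keywords:} friendship paradox, random geometric graph, Berry--Esseen bound, difference operator, Efron--Stein inequality.
\end{abstract}

\section{Introduction}

Feld~\cite{Feld} observed that people tend to have fewer friends than their friends do. In a graph on $n$ vertices with adjacency matrix $(A_{ij})$ and degrees $d_i$, the effect is measured by
\begin{equation}\label{eq:F}
\F_n=\frac1n\sum_{i=1}^n\Delta_i,\qquad \Delta_i=\frac1{d_i}\sum_{j\ne i}A_{ij}d_j-d_i,
\end{equation}
where $\Delta_i=0$ for an isolated vertex. Cantwell, Kirkley and Newman~\cite{CKN} examine the distribution of $\Delta_i$ in real and model networks, and Hazra, den Hollander and Parvaneh~\cite{HHP} find its limit in locally tree-like random graphs.

The fluctuations of the average $\F_n$ in a random geometric graph~\cite{Penrose} were determined by Yuan~\cite{Yuan}, who also reviews the earlier results on this statistic. He considers $n$ uniform points on the $m$-dimensional torus, joined at maximum-norm distance below $r$, and identifies the six regimes of Table~\ref{tab}. His is the only proof of this classification that we know of.

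\begin{table}[h]\centering\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{rllll}\toprule
&regime&limit law&error in \cite{Yuan}&error here\\\midrule
1&$r$ fixed&$Q_\infty$&$n^{-1/2}(\log n)^{3/2}$&the same\\
2&$r\to0$, $\mu\to\infty$&Gaussian&$r^{m/2}+\mu^{-1/3}$&$r^{m/2}$\\
3&$\mu\asymp1$&Gaussian&$n^{-1/2}$&the same\\
4&$\mu\to0$, $n\mu^2\to\infty$&Gaussian&$\mu^{1/3}+(n\mu^2)^{-1/2}$&$\mu^{1/2}+(n\mu^2)^{-1/2}$\\
5&$n\mu^2\asymp1$&Poisson&$n\mu^3$&the same\\
6&$n\mu^2\to0$&zero&$n\mu^2$&the same\\\bottomrule
\end{tabular}
\caption{The six regimes, with $\mu=n(2r)^m$. Errors are in Kolmogorov distance in rows 1--4 and in total variation in rows 5--6.}\label{tab}
\end{table}

The proof in~\cite{Yuan} starts from the formula $n\F_n=\sum_{i<j}A_{ij}(d_i-d_j)^2/(d_id_j)$. For large degrees it replaces the denominators by a constant and estimates three different remainders, first in $L^2$ and again in $L^q$. The three Gaussian regimes are treated by three methods: exchangeable pairs, the stabilisation theorem of~\cite{LSY}, and Poisson approximation.

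In this paper we prove all six theorems of~\cite{Yuan} by a more direct route. The denominators are never replaced, no subgraph polynomial is expanded, and the Gaussian regimes are treated together. The main estimate, Lemma~\ref{lem:diff}, says that the $s$-th difference of $n\F_n$ under insertion of points has order at most $(1+\mu)^{2-s}$. It is proved by counting terms and uses no cancellation.

Several ideas come from earlier work. From~\cite{Yuan} we take the use of translation invariance, the pair kernel with its Fourier series and Irwin--Hall evaluation, the use of moments of order $\log n$, and the Poisson approximation through induced two-paths. Iterating an Efron--Stein inequality is the method of higher order concentration; see Bobkov, G\"otze and Sambale~\cite{BGS}. Our normal approximation follows Chatterjee~\cite{Chatterjee} and Lachi\`eze-Rey and Peccati~\cite{LP}, in the form due to Shao and Zhang~\cite{SZ19,SZ25}, whose short proof we include. Its error terms are bounded by second differences, as in the second order Poincar\'e inequalities of~\cite{LPS}. Feng, Tang and Hu~\cite{FTH} apply the Shao--Zhang bound to a degree statistic of Erd\H os--R\'enyi graphs.

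Apart from textbook facts we quote three general results: a moment inequality (Theorem~\ref{tl:A}), the Berry--Esseen theorem for balls in Hilbert space (Theorem~\ref{tl:B}) and the Chen--Stein bound (Theorem~\ref{tl:C}). The first and third are also used in~\cite{Yuan}. The second takes the place of the finer theorem of Bentkus and G\"otze~\cite{BG} used there. No result of~\cite{Yuan} is assumed.

The theorems are stated in Section~\ref{sec:main} and the argument is outlined in Section~\ref{sec:strategy}. Sections~\ref{sec:mean}--\ref{sec:vs} prove the theorems, and the Supplement proves the four lemmas.

\section{Main results}\label{sec:main}

\paragraph{Asymptotic notation.} The dimension $m\ge1$ is fixed, and the radius $r=r_n\in(0,\frac12)$ may vary with $n$. Constants $c,C>0$, and those implied by $\lesssim$, $\asymp$ and $O$, depend only on $m$ and on the parameters fixed in a statement. Except in Theorem~\ref{thm:mean}, $n$ exceeds a threshold with the same dependence. Throughout,
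\[p=(2r)^m,\qquad \mu=np,\qquad M=1+\mu .\]

\paragraph{Distributions.} We write $\N$ for a standard normal variable, $\Phi$ for its distribution function, and $\Bin$ and $\Po$ for binomial and Poisson variables. The Kolmogorov and total variation distances are $\dK$ and $\dTV$.

\subsection{The model and the statistic}

\begin{definition}
Let $\T^m=\mathbb R^m/\Z^m$, and let $\|x\|$ be the maximum-norm distance from $x$ to $0$ in $\T^m$. For independent uniform points $X_1,\dots,X_n$ of $\T^m$, put $A_{ij}=\1\{\|X_i-X_j\|<r\}$ for $i\ne j$. From now on $\F_n$ is the statistic~\eqref{eq:F} of this graph.
\end{definition}

The constants in the theorems are built from the functions
\begin{align*}
\alpha_0&=3r^2+(3r-1)_+^2,\\
\alpha_1&=\tfrac{16}3r^3+\tfrac13(4r-1)_+^3,\\
\alpha_2&=\tfrac{115}{12}r^4+\tfrac1{12}\big[(5r-1)_+^4-5(3r-1)_+^4+(5r-2)_+^4\big],\\
\alpha_3&=\tfrac{88}5r^5+\tfrac1{60}\big[(6r-1)_+^5-6(4r-1)_+^5+(6r-2)_+^5\big].
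\end{align*}
Expanded, these are the piecewise polynomials of~\cite{Yuan}. Put
\begin{equation}\label{eq:const}
\kappa=1-p^{-2}\alpha_0^m>0,\qquad \sigma^2=\sigma^2(r)=2p^{-4}\big(p^2\alpha_1^m-2p\,\alpha_2^m+\alpha_3^m\big).
\end{equation}
Thus $\kappa=1-(\frac34)^m$ for $r\le\frac13$, and $\sigma^2=2\big[(\frac23)^m-2(\frac{115}{192})^m+(\frac{11}{20})^m\big]p$ for $r\le\frac16$.

\subsection{The exact mean}

\begin{theorem}[Exact mean]\label{thm:mean}
For all $n\ge2$ and $0<r<\frac12$,
\[\E\F_n=\kappa\,\P\big(\Bin(n-1,p)\ge2\big)=\kappa\big[1-(1-p)^{n-1}-(n-1)p(1-p)^{n-2}\big].\]
\end{theorem}

\subsection{Regime 1: constant radius}

For $\xi\in\Z^m$ let
\[\eta_\xi=\prod_{b=1}^m\frac{\sin(2\pi r\xi_b)}{\pi\xi_b},\qquad \lambda_\xi=2p^{-2}\eta_\xi^2\,(p-\eta_\xi),\]
where a factor with $\xi_b=0$ is read as $2r$. Choose one vector from each pair $\pm\xi\ne0$ to form the set $\Z^m_+$. With independent standard complex Gaussians $Z_\xi$, so that $|Z_\xi|^2$ is exponential with mean one, let
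\[Q_\infty=\sum_{\xi\in\Z^m_+}\lambda_\xi\big(|Z_\xi|^2-1\big).\]

\begin{theorem}[Constant radii]\label{thm:fixed}
Fix $r\in(0,\frac12)$.
\begin{enumerate}[label=(\roman*)]
\item The weights are non-negative, $\sum_{\Z^m_+}\lambda_\xi=\kappa$ and $\sum_{\Z^m_+}\lambda_\xi^2=\sigma^2\in(0,\infty)$. The series $Q_\infty$ converges almost surely and in $L^2$. It has mean $0$, variance $\sigma^2$ and a bounded continuous density, and $Q_\infty\ge-\kappa$.
\item $|\Var\F_n-\sigma^2|\lesssim n^{-1}$.
\item $\dK(\F_n-\E\F_n,Q_\infty)\lesssim n^{-1/2}(\log n)^{3/2}$.
\end{enumerate}
\end{theorem}

The rate for (ii) in~\cite{Yuan} is $n^{-1/2}$.

\subsection{Regime 2: growing expected degree}

\begin{theorem}[Variance]\label{thm:var}
Uniformly in $0<r<\frac12$, we have $|\Var\F_n-\sigma^2(r)|\lesssim n^{-1}$. If $r\le r_{\max}$ for a fixed $r_{\max}<\frac12$, then
\[\Big|\frac{\Var\F_n}{\sigma^2(r)}-1\Big|\lesssim(nr^m)^{-1}.\]
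\end{theorem}

\begin{theorem}[Berry--Esseen bound]\label{thm:be}
If $r<\frac16$ and $nr^m\ge1$, then
\[\dK\Big(\frac{\F_n-\E\F_n}{\sqrt{\Var\F_n}},\N\Big)\lesssim r^{m/2}.\]
\end{theorem}

For $nr^m\ge1$ these improve the bounds $(nr^m)^{-1/2}$ and $r^{m/2}+(nr^m)^{-1/3}$ of~\cite{Yuan}.

\subsection{Regime 3: bounded expected degree}

\begin{theorem}[Sparse regime]\label{thm:sparse}
If $c_{\min}\le nr^m\le c_{\max}$ for fixed positive $c_{\min},c_{\max}$, then
\[\Var\F_n\asymp n^{-1}\qquad\text{and}\qquad\dK\Big(\frac{\F_n-\E\F_n}{\sqrt{\Var\F_n}},\N\Big)\lesssim n^{-1/2}.\]
\end{theorem}

\subsection{Regimes 4--6: vanishing expected degree}

\begin{theorem}[Very sparse regime]\label{thm:vs}
Let $\mu\le1$ and $\Lambda_n=\frac12\big(1-(\frac34)^m\big)n(n-1)(n-2)p^2$.
\begin{enumerate}[label=(\roman*)]
\item $\P(\F_n\ne0)\le\Lambda_n\lesssim n^3r^{2m}$.
\item $\dTV\big(n\F_n,\Po(\Lambda_n)\big)\lesssim n^4r^{3m}$.
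\item $|\Var(n\F_n)/\Lambda_n-1|\lesssim(nr^m)^{1/2}$, and
\[\dK\Big(\frac{n\F_n-\E[n\F_n]}{\sqrt{\Lambda_n}},\N\Big)\lesssim(nr^m)^{1/2}+(n^3r^{2m})^{-1/2}.\]
\end{enumerate}
\end{theorem}

\section{Proof strategy}\label{sec:strategy}

\paragraph{Two basic facts.} The first is that $S=n\F_n$ is a signed sum of reciprocal degrees, indexed by induced two-paths. Inserting a point either supplies a vertex of a two-path or raises a denominator. Either way the size of the sum drops by a factor $M$, so the $s$-th difference of $S$ is $O(M^{2-s})$. The second is translation invariance: the expected effect of inserting one point does not depend on its position.

\paragraph{Theorems~\ref{thm:mean}--\ref{thm:var}.} The mean is read off from one term of the sum. The expected second difference equals an explicit kernel $h$ up to $O(1/M)$. Subtracting $\sum_{i<j}h(X_i-X_j)$ from $S$ therefore leaves a remainder whose expected first difference is constant and whose expected second difference is small. Three applications of one moment inequality bound it by the third difference. Taking the second moment gives the variance, and taking the moment of order $\log n$ gives the limit at fixed radius.

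\paragraph{Theorems~\ref{thm:be}--\ref{thm:vs}.} Stein's method and the bounds on the first two differences give a Kolmogorov error of at most $C\mu\sqrt{nM}/\Var S$ for every radius. Each Gaussian regime follows by inserting a lower bound for the variance. When $\mu$ is small, $S$ is close to the number of induced two-paths, which gives the variance there and the last two regimes.

\section{The exact mean}\label{sec:mean}

\subsection{Convolutions and two-paths}

Let $\beta(x)=\1\{\|x\|<r\}$, so that $\int\beta=p$. By the Irwin--Hall formula, the $s$-fold convolution of $\1_{(-r,r)}$ on $\mathbb R$ is
\[b_s(t)=\frac1{(s-1)!}\sum_{i=0}^s(-1)^i\binom si\big((s-2i)r-|t|\big)_+^{s-1}\qquad(s\ge2).\]
The convolution $\beta^{*s}$ on $\T^m$ is the product over the coordinates of the periodisation of $b_s$. For $s\le6$ this gives $\beta^{*s}(0)=(b_s(0)+2b_s(1)+2b_s(2))^m$, that is,
\begin{equation}\label{eq:conv}
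\beta^{*(j+3)}(0)=\alpha_j^m\qquad(j=0,1,2,3).
\end{equation}
In particular, three given vertices form an induced two-path with a given centre with probability $p^2-\beta^{*3}(0)=\kappa p^2$.

For a finite configuration $\y$ of labelled points, let $S(\y)$ be the sum of the $\Delta_u$ over the graph on $\y$. We write $S=S(X_1,\dots,X_n)=n\F_n$. Put
\[\tau(u,v,w)=\beta(u-v)\big(\beta(v-w)-\beta(u-w)\big).\]
This equals $1$ on an induced two-path with centre $v$, equals $-1$ on one with centre $u$, and vanishes otherwise. Now $\Delta_u=d_u^{-1}\sum_{v\ne u}\beta(u-v)(d_v-d_u)$ and $d_v-d_u=\sum_{w\ne u,v}(\beta(v-w)-\beta(u-w))$. Hence
\begin{equation}\label{eq:id}
S(\y)=\sum_{(u,v,w)}\frac{\tau(u,v,w)}{d_u},
\end{equation}
where the sum is over ordered triples of distinct members of $\y$, and terms with $\tau=0$ are omitted.

For $B\sim\Bin(N,p)$, shifting the index in the binomial sum by $t$ gives
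\begin{equation}\label{eq:bin}
\E\,\frac{(N+1)\cdots(N+t)\,p^t}{(B+1)\cdots(B+t)}=\P\big(\Bin(N+t,p)\ge t\big).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:mean}}

Both sides vanish for $n=2$. For $n\ge3$, the number $B$ of neighbours of $X_1$ among $X_4,\dots,X_n$ is $\Bin(n-3,p)$ and is independent of $(X_1,X_2,X_3)$. The events $\tau(X_1,X_2,X_3)=1$ and $\tau(X_1,X_2,X_3)=-1$ each have probability $\kappa p^2$. On the first $d_1=B+1$, and on the second $d_1=B+2$. By~\eqref{eq:id} and~\eqref{eq:bin},
\[\E\F_n=(n-1)(n-2)\kappa p^2\,\E\Big[\frac1{B+1}-\frac1{B+2}\Big]=\kappa\,\P\big(\Bin(n-1,p)\ge2\big).\tag*{$\square$}\]

\section{Proofs for the dense and intermediate regimes}\label{sec:dense}

Steps 1--4 below hold for every radius and are used again in the later sections.

\subsection{Notation for the proofs}

Let $X_i'$ be an independent copy of $X_i$. For a random variable $Z$, let $\delta_iZ$ be $Z$ minus its value after $X_i$ is replaced by $X_i'$. The norm of $L^q$ is $\|\cdot\|_q$.

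\begin{tool}[Boucheron, Bousquet, Lugosi and Massart {\cite[Theorem 2]{BBLM}}]\label{tl:A}
There is an absolute constant $C$ such that, for every bounded function $Z$ of finitely many independent variables and every real $q\ge2$,
\[\|Z-\E Z\|_q\le C\sqrt q\,\Big\|\Big(\sum_i(\delta_iZ)^2\Big)^{1/2}\Big\|_q .\]
\end{tool}

In~\cite{BBLM} the two tails are stated separately and the sum is averaged over the copies; Jensen's inequality gives the form above. For $q=2$ it is the Efron--Stein inequality, up to the constant.

Let $\mathcal G_s$ be generated by the $X_i,X_i'$ with $i<s$. Suppose that $Z$ depends only on these variables and, symmetrically, on $X_s,\dots,X_n$. Applying Theorem~\ref{tl:A} and Minkowski's inequality conditionally on $\mathcal G_s$ gives
\begin{equation}\label{eq:ES}
\|Z-\E[Z\mid\mathcal G_s]\|_q\le C\sqrt{qn}\,\|\delta_sZ\|_q .
\end{equation}
We also use the following case of the Cauchy--Schwarz inequality: if $Y_i$ vanishes outside an event $E_i$, then
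\begin{equation}\label{eq:CS}
\Big(\sum_iY_i\Big)^2\le\sum_{i,j}Y_i^2\,\1_{E_i\cap E_j}.
\end{equation}

\subsection{Step 1: inserting points}

For a set $J=\{x_1,\dots,x_s\}$ of new points, the \emph{$s$-th difference} of $S$ is
\[D_JS(\y)=\sum_{K\subseteq J}(-1)^{|J\setminus K|}S(\y\cup K).\]
We write $D_xS$ and $D_{x,y}S$ when $s=1,2$. Resampling $s$ different points changes $S$ by differences of this kind: $\delta_1\cdots\delta_sS$ is the alternating sum of $D_JS(X_{s+1},\dots,X_n)$ over the $2^s$ choices $x_i\in\{X_i,X_i'\}$.

To allow for conditioning, we call $\y$ a \emph{sample with $a$ pinned points} if it consists of $N$ independent uniform points and $a\le2$ deterministic points, with $n-5\le N\le n$.

\begin{lemma}[Differences]\label{lem:diff}
Let $\y$ be a sample with $a$ pinned points, and let $J=\{x_1,\dots,x_s\}$ be deterministic, with $1\le s\le3$. Let $\nu$ be the number of points of $\y$ within distance $3r$ of $x_1$.
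\begin{enumerate}[label=(\alph*)]
\item $D_JS(\y)=0$ unless the points of $J$ are at mutual distances less than $3r$.
\item $\|D_JS(\y)\|_q\le CM^{2-s}$ for $2\le q\le4\sqrt M$.
\item $|D_JS(\y)|\le C(1+\nu)^3\1\{\nu\ge3-s\}$. If $\mu\le1$, then $\E[(1+\nu)^{12}\1\{\nu\ge j\}]\le C\mu^{j-a}$ for $a\le j\le3$, and hence $\E(D_JS(\y))^4\le C\mu^{3-s-a}$ for $s+a\le3$.
\end{enumerate}
\end{lemma}

\subsection{Step 2: the pair kernel}

Define two even functions on $\T^m$ by
\[g(x-y)=\E\,D_{x,y}S(X_3,\dots,X_n),\qquad h=2p^{-2}\big(p\,\beta^{*2}-\beta^{*3}\big).\]
The function $h$ is continuous, is bounded by $2$, vanishes for $\|z\|\ge3r$ and has integral zero. By~\eqref{eq:conv},
\begin{equation}\label{eq:h}
h(0)=2\kappa,\qquad\tfrac12\int h^2=\sigma^2,\qquad\text{so that}\qquad0<\sigma^2\le Cp .
\end{equation}

\begin{lemma}[The kernel]\label{lem:kernel}
\begin{enumerate}[label=(\alph*)]
\item $|g(z)-h(z)|\le CM^{-1}\1\{\|z\|<3r\}$.
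\item If $r\le\frac18$, then $\Var g(X_1)\ge cp\,\P(\Bin(n-2,p)\ge2)^2$.
\end{enumerate}
\end{lemma}

By translation invariance $\E D_xS(X_3,\dots,X_n)$ does not depend on $x$. Therefore
\begin{equation}\label{eq:proj}
\E[S\mid X_1,X_2]=g(X_1-X_2)+\text{constant}.
\end{equation}
The differences $X_i-X_j$, $i<j$, are uniform and pairwise independent. Bessel's inequality thus gives $\Var S\ge\binom n2\Var g(X_1)$. With Lemma~\ref{lem:kernel}(b) we obtain, for every fixed $\mu_0>0$,
\begin{equation}\label{eq:lower}
\Var S\ge c\,n\mu\qquad\text{if }\mu\ge\mu_0\text{ and }r\le\tfrac18 .
\end{equation}

\subsection{Step 3: the remainder}

Put $W=\sum_{i<j}h(X_i-X_j)$ and $R=S-W$.

\begin{proposition}\label{prop:rem}
For $2\le q\le4\sqrt M$,
\[\|R-\E R\|_q\le C\,\frac{qn}M\big(p^{1/q}+\sqrt{qn}\,p^{2/q}\big).\]
\end{proposition}

\begin{proof}
By translation invariance $\E[\delta_1R\mid\mathcal G_2]=0$. The variable $\E[\delta_2\delta_1R\mid\mathcal G_3]$ is an alternating sum of four values of $g-h$ at uniform points. Finally, $\delta_3\delta_2\delta_1W=0$. Applying~\eqref{eq:ES} to $R$, to $\delta_1R$ and to $\delta_2\delta_1R$ therefore gives
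\[\|R-\E R\|_q\le Cqn\,\|\delta_2\delta_1R\|_q\le Cqn\Big(\|(g-h)(X_1)\|_q+\sqrt{qn}\,\|\delta_3\delta_2\delta_1S\|_q\Big).\]
The first norm on the right is at most $Cp^{1/q}/M$ by Lemma~\ref{lem:kernel}(a). The second is at most $Cp^{2/q}/M$ by Lemma~\ref{lem:diff}(a),(b), because three uniform points are at mutual distances less than $3r$ with probability at most $Cp^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:var}}

Proposition~\ref{prop:rem} with $q=2$ gives $\Var R\le Cn(\sqrt\mu+\mu)^2/M^2\le Cn$. By pairwise independence, \eqref{eq:h}, \eqref{eq:proj} and Lemma~\ref{lem:kernel}(a),
\[\Var W=n(n-1)\sigma^2,\qquad\Cov(R,W)=\binom n2\int(g-h)h=O(n^2p/M)=O(n).\]
Hence $\Var S=n^2\sigma^2+O(n)$, which is the first claim. The function $\sigma^2(r)/p$ is continuous and positive on $(0,\frac12)$ and constant on $(0,\frac16]$. So $\sigma^2\ge cp$ for $r\le r_{\max}$, and the second claim follows.\hfill$\square$

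\subsection{Step 4: normal approximation}

Moving a point has a smaller effect than Lemma~\ref{lem:diff}(b) suggests, because the expected effects of its removal and its insertion cancel.

\begin{lemma}[Moving a point]\label{lem:move}
Let $\y$ be a sample with at most two pinned points and $N\ge n-3$. Then $\|D_xS(\y)-D_{x'}S(\y)\|_4\le C\sqrt M$ for all $x,x'$.
\end{lemma}

The next lemma holds for any bounded non-constant function of independent variables. It is a form of the bound of Shao and Zhang~\cite{SZ25}.

\begin{lemma}[Stein's method]\label{lem:stein}
Let $U_i=\delta_iS$ and
\[V_i=S(X_1',\dots,X_{i-1}',X_i,\dots,X_n)-S(X_1',\dots,X_i',X_{i+1},\dots,X_n).\]
With $T_1=\sum_iU_iV_i$ and $T_2=\sum_iU_i|V_i|$,
\[\dK\Big(\frac{S-\E S}{\sqrt{\Var S}},\N\Big)\le\frac{2\big(\sqrt{\Var T_1}+\sqrt{\Var T_2}\big)}{\Var S}.\]
\end{lemma}

Our $S$ is not constant, since $\E S>0$ and $S=0$ when the graph is complete.

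\begin{proposition}\label{prop:be}
For every $r\in(0,\frac12)$,
\[\dK\Big(\frac{S-\E S}{\sqrt{\Var S}},\N\Big)\le\frac{C\mu\sqrt{nM}}{\Var S}.\]
\end{proposition}

\begin{proof}
Let $T$ be $T_1$ or $T_2$; it is a function of $2n$ independent points. Replace one of them, $X_k$ or $X_k'$, by a new uniform point $X_k''$, and mark the new values by a tilde. By Lemma~\ref{lem:stein} and the Efron--Stein inequality it suffices to show that $\E(T-\tilde T)^2\le C\mu^2M$. We have
\[|T-\tilde T|\le|U_kV_k|+|\tilde U_k\tilde V_k|+\sum_{i\ne k}Y_i,\qquad Y_i=|U_i-\tilde U_i||V_i|+|\tilde U_i||V_i-\tilde V_i| .\]

Each of $U_i,V_i,\tilde U_i,\tilde V_i$ has the form $D_xS(\y)-D_{x'}S(\y)$. So the first two terms have second moment at most $C\mu^2$, by Lemma~\ref{lem:move} if $\mu\ge1$ and by Lemma~\ref{lem:diff}(c) if $\mu\le1$.

For $i\ne k$, each of $U_i-\tilde U_i$ and $V_i-\tilde V_i$ is either zero or an alternating sum of four second differences $D_{x,y}S$, where $x$ has index $i$ and $y$ has index $k$. By Lemma~\ref{lem:diff}(a), $Y_i$ vanishes outside the event $E_i$ that $X_i$ or $X_i'$ lies within $3r$ of one of $X_k,X_k',X_k''$. Here $\P(E_i)\le Cp$, and $\P(E_i\cap E_j)\le Cp^2$ for $i\ne j$.

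Condition on all points with index $i$, $j$ or $k$. This determines $E_i\cap E_j$ and pins at most two points in each configuration. By Lemmas~\ref{lem:diff}(b) and~\ref{lem:move} and the Cauchy--Schwarz inequality, the conditional mean of $Y_i^2$ is at most $CM$.

When $i=j$ this bound can be replaced by $C\mu$. That is clear for $\mu\ge1$. For $\mu\le1$, the first differences have one pinned point and the second differences have none, so all of them have fourth moment at most $C\mu$ by Lemma~\ref{lem:diff}(c). Now~\eqref{eq:CS} gives
\[\E\Big(\sum_{i\ne k}Y_i\Big)^2\le C\big(n^2p^2\cdot M+np\cdot\mu\big)\le C\mu^2M.\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:be}}

The claim is trivial for $r>\frac18$, since $\dK\le1$. For $r\le\frac18$ we have $\Var S\ge cn\mu$ by~\eqref{eq:lower}, and $M\le2\mu$. Proposition~\ref{prop:be} gives the bound $C\sqrt{\mu/n}=C\sqrt p$.\hfill$\square$

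\section{Proofs for constant radii}\label{sec:fixed}

In this section $r$ is fixed, so $M\asymp n$.

\subsection{The limit $Q_\infty$ (Theorem~\ref{thm:fixed}(i))}

The Fourier coefficients of $\beta$ are the $\eta_\xi$, so those of $h$ are the $\lambda_\xi$, with $\lambda_0=0$. For $\xi\ne0$ we have $|\eta_\xi|<p$. Hence $0\le\lambda_\xi\le4\eta_\xi^2/p$, and the weights are summable. Since $h$ is continuous,
\begin{equation}\label{eq:fourier}
h(z)=2\sum_{\xi\in\Z^m_+}\lambda_\xi\cos(2\pi\langle\xi,z\rangle)\qquad\text{for every }z.
\end{equation}
Setting $z=0$ and using~\eqref{eq:h} gives $\sum_{\Z^m_+}\lambda_\xi=\kappa$, and Parseval's identity gives $\sum_{\Z^m_+}\lambda_\xi^2=\sigma^2$. The convergence of $Q_\infty$, its mean and variance, and the bound $Q_\infty\ge-\kappa$ follow.

As $\beta$ is not almost everywhere equal to a trigonometric polynomial, infinitely many $\eta_\xi$ are non-zero. So infinitely many $\lambda_\xi$ are positive. Two positive weights already make the characteristic function of $Q_\infty$ decay like $t^{-2}$, and Fourier inversion gives a bounded continuous density.\hfill$\square$

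\subsection{Proof of Theorem~\ref{thm:fixed}(ii)--(iii)}

Part (ii) is contained in Theorem~\ref{thm:var}. For part (iii) we use the following special case of a classical theorem.

\begin{tool}[Yurinskii \cite{Yurinskii}]\label{tl:B}
Let $Y_1,Y_2,\dots$ be independent copies of a bounded centred random vector in a real separable Hilbert space $H$, whose covariance operator has infinite rank. Let $G$ be centred Gaussian with the same covariance. Then
\[\dK\Big(\Big\|n^{-1/2}\sum_{i=1}^nY_i\Big\|_H^2,\ \|G\|_H^2\Big)\le Cn^{-1/2},\]
where $C$ depends only on the law of $Y_1$.
\end{tool}

Let $Y_i\in\ell^2$ have the coordinates $\sqrt{\lambda_\xi}\cos(2\pi\langle\xi,X_i\rangle)$ and $\sqrt{\lambda_\xi}\sin(2\pi\langle\xi,X_i\rangle)$, for $\xi\in\Z^m_+$. By~\eqref{eq:fourier}, $\langle Y_i,Y_j\rangle=\frac12h(X_i-X_j)$ and $\|Y_i\|_H^2=\kappa$. Thus
\[\frac Wn=\Big\|n^{-1/2}\sum_iY_i\Big\|_H^2-\kappa .\]
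The vector $Y_i$ is centred, and its covariance is diagonal, with each $\lambda_\xi/2$ appearing twice. So $\|G\|_H^2-\kappa$ has the law of $Q_\infty$, and Theorem~\ref{tl:B} gives $\dK(W/n,Q_\infty)\le Cn^{-1/2}$.

It remains to add $(R-\E R)/n=\F_n-\E\F_n-W/n$. By Proposition~\ref{prop:rem} with $q=\log n$, its $L^q$ norm is at most $\varepsilon=Cn^{-1/2}(\log n)^{3/2}$. By Markov's inequality its absolute value exceeds $e\varepsilon$ with probability at most $e^{-q}=1/n$. Since $Q_\infty$ has a bounded density,
\[\dK(\F_n-\E\F_n,Q_\infty)\le\dK(W/n,Q_\infty)+C\varepsilon+n^{-1}\le C\varepsilon.\tag*{$\square$}\]

\section{Proof for the sparse regime}\label{sec:sparse}

Under the hypothesis of Theorem~\ref{thm:sparse} we have $\mu\asymp1$, and $r\le\frac18$ for large $n$. Theorem~\ref{thm:var} and~\eqref{eq:h} give $\Var S\le Cn$, while~\eqref{eq:lower} gives $\Var S\ge cn$. Proposition~\ref{prop:be} then bounds the Kolmogorov distance by $Cn^{-1/2}$. This proves Theorem~\ref{thm:sparse}.\hfill$\square$

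\section{Proofs for the very sparse regime}\label{sec:vs}

Here $\mu\le1$. For large $n$ we then have $r\le\frac13$, so $\kappa=1-(\frac34)^m$ and $\Lambda_n\asymp n\mu^2$.

\subsection{The count of induced two-paths}

For a three-element set $\gamma$ of vertices, let $I_\gamma$ indicate that $\gamma$ induces a two-path. Put $N_\vee=\sum_\gamma I_\gamma$. Then $\E I_\gamma=3\kappa p^2$ and $\E N_\vee=\Lambda_n$.

\begin{tool}[Arratia, Goldstein and Gordon {\cite[Theorem 1]{AGG}}]\label{tl:C}
Let $(I_\gamma)$ be a finite family of indicators. Suppose that each $I_\gamma$ is independent of $(I_{\gamma'})_{\gamma'\notin B_\gamma}$, where $\gamma\in B_\gamma$. Put
\[\theta_1=\sum_\gamma\sum_{\gamma'\in B_\gamma}\E I_\gamma\,\E I_{\gamma'},\qquad\theta_2=\sum_\gamma\sum_{\gamma'\in B_\gamma\setminus\{\gamma\}}\E[I_\gamma I_{\gamma'}].\]
Then $\dTV\big(\sum_\gamma I_\gamma,\Po(\sum_\gamma\E I_\gamma)\big)\le2(\theta_1+\theta_2)$.
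\end{tool}

Let $B_\gamma$ consist of the triples that meet $\gamma$. Then $\theta_1\le Cn^5p^4$. If two distinct overlapping triples both induce two-paths, their four or five points all lie within $2r$ of a shared vertex. Hence $\theta_2\le C(n^4p^3+n^5p^4)$. Expanding the variance gives $\Var N_\vee=\Lambda_n+\theta_2-\theta_1$, and so
\begin{equation}\label{eq:N}
\dTV\big(N_\vee,\Po(\Lambda_n)\big)+|\Var N_\vee-\Lambda_n|\le Cn\mu^3 .
\end{equation}

\subsection{The contribution of larger components}

The difference $\Xi=S-N_\vee$ is additive over components. It vanishes on components with at most three vertices: by~\eqref{eq:id}, a path on three vertices contributes $1$ to $S$ and the others contribute $0$. A vertex in a larger component has at least three other points within distance $3r$. Inserting a point $x$ creates at most $\nu^2$ induced two-paths and destroys none. So Lemma~\ref{lem:diff}(c) gives
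\[|D_x\Xi|\le C(1+\nu)^3\1\{\nu\ge3\}.\]
By the moment bound in Lemma~\ref{lem:diff}(c), the union bound and the Efron--Stein inequality,
\begin{equation}\label{eq:Xi}
\P(\Xi\ne0)+\Var\Xi\le Cn\mu^3 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:vs}}

(i) By~\eqref{eq:id}, $S\ne0$ implies $N_\vee\ge1$, which has probability at most $\Lambda_n$.

(ii) By~\eqref{eq:N} and~\eqref{eq:Xi}, $\dTV(S,\Po(\Lambda_n))\le Cn\mu^3$.

(iii) The same two estimates and the Cauchy--Schwarz inequality give $|\Var S-\Lambda_n|\le Cn\mu^{5/2}$. Thus $\Var S/\Lambda_n=1+O(\sqrt\mu)$. For the normal approximation we may assume that $\mu$ is below a small constant, as the claim is trivial otherwise. Then $\Var S\asymp n\mu^2$, and Proposition~\ref{prop:be} gives the bound $C(n\mu^2)^{-1/2}$ for the standardised statistic. Normalising by $\sqrt{\Lambda_n}$ instead adds $O(\sqrt\mu)$, because $\sup_x|\Phi(tx)-\Phi(x)|\le C|t-1|$ for $t\in[\frac12,2]$.\hfill$\square$

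\appendix
\section*{Supplement: proofs of the lemmas}
\setcounter{equation}{0}
\renewcommand{\theequation}{S.\arabic{equation}}

\subsection*{S1. Proof of Lemma~\ref{lem:diff}}

Consider a triple $(u,v,w)$ of distinct members of $\y\cup J$. Let $J'=J\setminus\{u,v,w\}$ and $\ell=|J'|$, and let $d$ be the degree of $u$ in $\y\cup(J\setminus J')$. The triple occurs in the sum~\eqref{eq:id} for $S(\y\cup K)$ exactly when $K\supseteq J\setminus J'$. Each further point $x\in K\cap J'$ adds $\beta(x-u)$ to its denominator. Taking the $\ell$-th forward difference of $1/d$, we obtain
\begin{equation}\label{eq:D}
D_JS(\y)=\sum_{(u,v,w)}\tau(u,v,w)\,\frac{(-1)^\ell\,\ell!}{d(d+1)\cdots(d+\ell)}\prod_{x\in J'}\beta(x-u).
\end{equation}

In a non-zero term, $\{u,v,w\}$ induces a two-path and every point of $J'$ is adjacent to $u$. So all these points are at distance less than $2r$ from $u$ and less than $3r$ from one another. This proves (a).

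If the triple has $t$ members in $\y$, then $3-s\le t\le3$ and $\ell+1=s+t-2$. There are at most $C\nu^t$ such non-zero terms. Let $d_*\ge1$ be the least value of $d$ in a non-zero term (if there is none, $D_JS(\y)=0$). Then
\begin{equation}\label{eq:count}
|D_JS(\y)|\le C\sum_{t=3-s}^3\nu^t\,d_*^{\,2-s-t}.
\end{equation}

\emph{Proof of (c).} A non-zero term requires $\nu\ge t\ge3-s$, so~\eqref{eq:count} gives the pointwise bound. Moreover $\nu\le a+B$, where $B$ is binomial with mean at most $3^m\mu$. The moment bounds follow from $\P(B=b)\le(3^m\mu)^b/b!$.

\emph{Proof of (b).} Cover the points at distance less than $2r$ from $x_1$ by $4^m$ half-open cubes $Q$ of side $r$. Let $\nu_Q$ be the number of points of $\y$ in $Q$. Any two points of $Q$ are adjacent, so a non-zero term with $u\in Q$ has $d\ge\max(1,\nu_Q-1)\ge(1+\nu_Q)/3$. Put
\[\Theta=1+\frac\nu M+\sum_Q\frac M{1+\nu_Q}.\]
Then $\nu\le\Theta M$ and $1/d_*\le3\Theta/M$, and~\eqref{eq:count} becomes $|D_JS(\y)|\le C\Theta^7M^{2-s}$.

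It remains to show that $\|\Theta\|_q\le C$ for $1\le q\le28\sqrt M$. A binomial variable $B$ with mean $\theta$ satisfies $\E e^B\le e^{2\theta}$ and $\P(B\le\theta/2)\le e^{-\theta/8}$. Therefore
\[\|B\|_q\le C(\theta+q),\qquad\big\|(1+B)^{-1}\big\|_q\le\frac2{2+\theta}+e^{-\theta/(8q)} .\]
If $\theta\asymp\mu$ and $q\le28\sqrt M$, these bounds are at most $CM$ and $C/M$ respectively. Apart from at most two pinned points, $\nu$ and each $\nu_Q$ are binomial with mean $\asymp\mu$. This proves (b).\hfill$\square$

\subsection*{S2. Proof of Lemma~\ref{lem:kernel}}

Take expectations in~\eqref{eq:D} with $J=\{x,y\}$ and $\y=(X_3,\dots,X_n)$. Suppose that $t\in\{1,2,3\}$ members of the triple come from $\y$, so that $\ell=t-1$. Given their positions, a non-zero term has $d=B+j$, where $B\sim\Bin(n-2-t,p)$ and $j=1+\beta(u-w)\in\{1,2\}$. The labels of these $t$ points can be chosen in $(n-2)\cdots(n-1-t)$ ways. Put
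\[\omega_{t,j}=\E\,\frac{(n-2)\cdots(n-1-t)\,p^t}{(B+j)\cdots(B+j+t-1)} .\]
Then
\begin{equation}\label{eq:g}
g(x-y)=\sum_{t=1}^3\frac{(-1)^{t-1}(t-1)!}{p^t}\sum\int\omega_{t,j}\,\tau(u,v,w)\prod_{z\in J'}\beta(z-u).
\end{equation}
The inner sum is over the ways of placing $3-t$ of the points $x,y$ in the slots $u,v,w$. The integral is over the other $t$ slots.

\emph{Proof of (a).} By~\eqref{eq:bin},
\[\omega_{t,1}=\P\big(\Bin(n-2,p)\ge t\big),\qquad\omega_{t,1}-\omega_{t,2}=\frac{t\,\P(\Bin(n-1,p)\ge t+1)}{(n-1)p}.\]
Both weights lie in $[0,1]$, so both are $1+O(1/M)$. The integrands in~\eqref{eq:g} vanish unless $y$ and all integration variables lie within $3r$ of $x$. Replacing every $\omega_{t,j}$ by $1$ therefore causes an error of at most $CM^{-1}\1\{\|x-y\|<3r\}$.

We evaluate what is left. Since $\int\tau(u,v,w)\,dw=0$, only placements with $w\in\{x,y\}$ contribute, which removes $t=3$. Since $\tau(u,v,w)=-\tau(v,u,w)$, the placements with $t=1$ cancel in pairs. For $t=2$, the choices $w=x$ and $w=y$ each contribute
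\[-p^{-2}\iint\beta(y-u)\,\tau(u,v,x)\,du\,dv=p^{-2}\big(p\,\beta^{*2}-\beta^{*3}\big)(x-y)=\tfrac12h(x-y).\]

\emph{Proof of (b).} Let $z=x-y$ satisfy $\|z\|\ge2r$. Then $x$ and $y$ are not adjacent and have no common neighbour. The only non-zero terms of~\eqref{eq:g} have one of them adjacent to $u$ and the other equal to $w$, with $w$ not adjacent to $u$. So $t=2$ and $j=1$, and
\[g(z)=-2p^{-2}\beta^{*3}(z)\,\omega_{2,1}.\]
Let $r\le\frac18$. The set $2r\le\|z\|\le\frac52r$ has volume at least $cp$, and on it $\beta^{*3}(z)\ge b_3(\frac52r)^m=(r^2/8)^m$. Thus $g\le-c\,\omega_{2,1}$ there. On the set $\|z\|\ge3r$, which has volume at least $\frac14$, we have $g=0$. Hence $\Var g(X_1)=\frac12\E(g(X_1)-g(X_2))^2\ge cp\,\omega_{2,1}^2$.\hfill$\square$

\subsection*{S3. Proof of Lemma~\ref{lem:move}}

Removing a pinned point changes $D_xS(\y)$ by a second difference, which is bounded in $L^4$ by Lemma~\ref{lem:diff}(b). So we may assume that $\y=(X_1,\dots,X_N)$. The mean of $Z=D_xS(\y)$ then does not depend on $x$, and it suffices to bound $\|Z-\E Z\|_4$. We have
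\[\delta_iZ=D_{x,X_i}S(\y\setminus\{X_i\})-D_{x,X_i'}S(\y\setminus\{X_i\}).\]
This vanishes outside the event $E_i$ that $X_i$ or $X_i'$ is within $3r$ of $x$. The $E_i$ are independent and have probability at most $Cp$. Given the points with index $i$ or $j$, the fourth moment of $\delta_iZ$ is at most $C$, by Lemma~\ref{lem:diff}(b). So~\eqref{eq:CS} gives
\[\E\Big(\sum_i(\delta_iZ)^2\Big)^2\le C(np+n^2p^2)\le CM^2 .\]
Theorem~\ref{tl:A} with $q=4$ finishes the proof.\hfill$\square$

\subsection*{S4. Proof of Lemma~\ref{lem:stein}}

By centring and scaling we may assume that $\E S=0$ and $\Var S=1$. Exchanging $X_i$ and $X_i'$ preserves the joint law and turns $(S,U_i,V_i)$ into $(S-U_i,-U_i,-V_i)$. Also $\sum_iV_i=S-S(X_1',\dots,X_n')$. Hence, for any locally bounded measurable $f$,
\begin{equation}\label{eq:cov}
\E[Sf(S)]=\sum_i\E[V_if(S)]=\frac12\sum_i\E\big[V_i\big(f(S)-f(S-U_i)\big)\big].
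\end{equation}
Taking $f(w)=w$ gives $\E T_1=2$. The same exchange gives $\E T_2=0$.

Fix $z$, and let $f$ be the bounded solution of Stein's equation $f'(w)-wf(w)=\1\{w\le z\}-\Phi(z)$. Then $|f'|\le1$, and $wf(w)$ is non-decreasing and bounded by $1$ in absolute value \cite[Lemma~2.3]{CGS}. By~\eqref{eq:cov},
\[\P(S\le z)-\Phi(z)=\E\big[f'(S)(1-\tfrac12T_1)\big]+\frac12\sum_i\E\Big[V_i\int_0^{U_i}\big(f'(S)-f'(S-t)\big)\,dt\Big].\]
The first term is at most $\frac12\sqrt{\Var T_1}$ in absolute value.

For the second, put $\phi(w)=wf(w)+\1\{w>z\}$. This function is non-decreasing and bounded by $2$ in absolute value. Stein's equation gives $|f'(w)-f'(w')|\le|\phi(w)-\phi(w')|$ for all $w,w'$. The integral is therefore at most $U_i(\phi(S)-\phi(S-U_i))$ in absolute value. Using the exchange once more, the second term is bounded in absolute value by
\[\frac12\sum_i\E\big[|V_i|U_i\big(\phi(S)-\phi(S-U_i)\big)\big]=\E[T_2\,\phi(S)]\le2\sqrt{\Var T_2}.\tag*{$\square$}\]

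\end{document}
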